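\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vv}{\mathbf v}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{On Selfridge's conjecture for the least prime factor of a binomial coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $n$ and $k$ be integers with $n>k\ge 2$, and let $p(n,k)$ be the least prime factor of $\binom nk$. We write $P(m)$ for the largest prime dividing $m$, with $P(1)=1$. Selfridge conjectured (see \cite{ELS88,ELS93}) that
\begin{equation}\label{conj}
p(n,k)\le \frac nk
\end{equation}
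whenever $n>k^2$ and $(n,k)\ne(62,6)$. Our results are as follows.

\begin{theorem}\label{T1}
There are absolute constants $C$ and $k_0$ with the following property. Let $k\ge k_0$ and
\begin{equation}\label{range}
\log\log n\ge C(\log\log k)^2 .
\end{equation}
Then \eqref{conj} holds, except possibly when both $\log n>k(\log k)^{-13}$ and $k$ is divisible by a prime power exceeding $k(\log k)^{-140}$.
\end{theorem}

\begin{theorem}\label{T2}
For every $k\ge k_0$ and every $n$ satisfying \eqref{range}, we have
\[
p(n,k)\le \frac{n}{k-(\log k)^{281}} .
\]
\end{theorem}

Only $O(K\log\log K/\log K)$ integers $k\le K$ have a prime power divisor as large as in Theorem \ref{T1}. Thus for almost all $k$ the conjecture is true in the whole range \eqref{range}. The bound $n/k$ should be best possible, since the prime tuples conjecture gives equality in \eqref{conj} for infinitely many $n\equiv k \pmod{\operatorname{lcm}(1,\dots,k)}$.

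Ecklund \cite{Eck} showed that $p(n,k)\le n/2$ for $n\ge 2k$, apart from $\binom73$. It follows from the work of Erd\H{o}s, Lacampagne and Selfridge \cite{ELS93} that a counterexample to \eqref{conj} has $n=O(2^k\sqrt k)$. Riasat \cite{Ria} lowered this to $O(2^k/\sqrt k)$ when $k+2$ is prime. He also verified the conjecture for $k\le300$ and proved it for almost all $n$. These bounds give \eqref{conj} once $\log n$ is about $k\log 2$, whereas \eqref{range} asks only that $\log n\ge(\log k)^{C\log\log k}$. For small $n$, Konyagin \cite{Kon}, improving on Granville and Ramar\'e \cite{GR}, proved that $p(n,k)\le k$ when $k+1<n<\exp(c(\log k)^2)$.

We do not obtain the full conjecture. For large $k$, what is left is the range
\[
c(\log k)^2\le\log n<(\log k)^{C\log\log k}
\]
and the exceptional case of Theorem \ref{T1}.

The main step towards Theorems \ref{T1} and \ref{T2} is a result on the small prime factors of consecutive integers.

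\begin{theorem}\label{T3}
There is an absolute constant $C_0$ such that, if $k$ is sufficiently large and $k^3\le n\le\exp(k^{4/5})$, then at least
\[
\frac{k}{\sqrt{\log n}}\exp\left(-C_0(\log\log k)^2\right)
\]
of the integers $n-k+1,\dots,n$ have a divisor $d>k$ with $P(d)\le k$.
\end{theorem}

Some restriction on $n$ is necessary, because there are no such integers when $n=k$ or $n=k!^2+k$.

Theorem \ref{T3} is proved in Sections 2 and 3. A sieve produces terms with a divisor slightly below $k$. We then show that small prime factors carry this divisor beyond $k$, unless $n$ is congruent to a fraction of small height modulo very many primes. The counting in the second step is in the spirit of Gallagher's larger sieve \cite{Gal}. To our knowledge, a related passage from many discrepancies to a single rational number occurs in the work \cite{Jac} on Jacobsthal's function.

In Section 4 we apply Theorem \ref{T3} to show that, in a counterexample, very few of $n-k+1,\dots,n$ are free of primes exceeding $k$. We deduce that the small primes divide these integers in the same pattern as they divide a block of integers close to $1,\dots,k$. Erd\H{o}s, Lacampagne and Selfridge \cite{ELS88} classified the patterns in which no term has a divisor as in Theorem \ref{T3}. Lemma \ref{clean} is a weak statement of that kind, for which we give a direct proof.

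\section{Preliminaries for Theorem \ref{T3}}

Throughout, $k$ is sufficiently large and all implied constants are absolute. We put
\[
\la=\log k,\qquad \mu=\log\log k,\qquad \ee(x)=e^{2\pi ix},\qquad \psi(x)=\{x\}-\tfrac12 .
\]
We use two classical estimates.

\begin{lemma}\label{std}
$(i)$ There is $c>0$ such that, for $l\in\{1,3\}$ and $y\ge2$,
\[
\sum_{p\le y,\ p\equiv l\ (\mathrm{mod}\ 4)}\log p=\frac y2+O\left(ye^{-c\sqrt{\log y}}\right).
\]
$(ii)$ For real numbers $x_1,\dots,x_N$ and $H\ge1$,
\[
\Big|\frac1N\sum_{j\le N}\psi(x_j)\Big|\ll\frac1H+\sum_{1\le h\le H}\frac1h\Big|\frac1N\sum_{j\le N}\ee(hx_j)\Big| .
\]
\end{lemma}

For $(i)$ see \cite[Chapter 20]{Dav}. Part $(ii)$ combines the inequalities of Koksma and of Erd\H{o}s and Tur\'an \cite[Chapter 2]{KN}. The next lemma is also well known.

\begin{lemma}\label{meet}
Let $A_1,\dots,A_R$ be subsets of a set with at most $x$ elements. Suppose that $|A_i|\ge a>0$ for all $i$ and that $R\ge 2x/a$. Then $|A_i\cap A_j|\ge a^2/(2x)$ for some $i\ne j$.
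\end{lemma}

\begin{proof}
Let $S=\sum|A_i|$, so that $S\ge Ra\ge2x$. By Cauchy's inequality,
\[
\sum_{i\ne j}|A_i\cap A_j|\ge \frac{S^2}{x}-S\ge \frac{S^2}{2x}\ge \frac{R^2a^2}{2x}.\qedhere
\]
\end{proof}

We now construct the sieve. It detects divisors exceeding $Z$, although it uses only moduli of size $O(Z)$.

\begin{lemma}\label{sieve}
Let $k^{1/6}\le Z\le k$. There are real numbers $\phi_d$, which vanish unless $d\le e^5Z$ and every prime factor of $d$ is $\equiv3\pmod 4$, such that
\begin{equation}\label{means}
\sum_d\frac{|\phi_d|}d\le2,\qquad \sum_d\frac{\phi_d}d\ge\frac1{9\la}.
\end{equation}
Further, for every $m\ge1$, the sum $\Phi(m)=\sum_{d\mid m}\phi_d$ satisfies $\Phi(m)\le\exp(O(\mu^2))$, and $\Phi(m)\le0$ unless $m$ has a divisor $d>Z$ with $P(d)\le k$.
\end{lemma}

\begin{proof}
Let $J$ be the largest integer with $(2J+4)2^{J+2}+2\le\log Z$. Put $K=2J+5$ and $H=2^{J+2}$, and define $\eta$ by
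\[
\eta\,\big((K-1)H+2\big)=\log Z .
\]
Then $1\le\eta\le3$, $K\asymp\mu$ and $KH\asymp\la$.

We work with vectors indexed by $\{*,0,1,\dots,J\}$, and denote the unit vectors by $\ve_i$. Let $s_*=H$ and $s_j=H-2^j$ for $0\le j\le J$, and write $s(\vb)=\sum b_is_i$. Put
\[
\va=3\ve_*+2(\ve_0+\dots+\ve_J).
\]
The entries of $\va$ have sum $K$, and $s(\va)=(K-1)H+2$. With $\vf_j=\ve_*-\ve_j$, let
\[
\vv_0=\vf_0,\qquad \vv_j=\vf_j-2\vf_{j-1}\quad(1\le j\le J),\qquad \vv_{J+1}=\ve_*-4\vf_J .
\]
Then $s(\vv_0)=1$ and $s(\vv_j)=0$ for $j\ge1$. Each $\va+\vv_j$ has non-negative entries with sum at most $K+1$.

Since $\vf_j=\sum_{i\le j}2^{j-i}\vv_i$ and $\va=K\vv_{J+1}+4K\vf_J-2\sum_j\vf_j$, we have $\va=\sum_{j=0}^{J+1} c_j\vv_j$, where
\[
c_j=(K-1)2^{J+2-j}+2\quad(0\le j\le J),\qquad c_{J+1}=K .
\]
Let $G=1+\sum c_j$, so that $G\le3KH\le4\la$. Then $\va=\sum_j(c_j/G)(\va+\vv_j)$. Write $U^{\vb}=\prod U_i^{b_i}$ for positive numbers $U_i$. The inequality of the arithmetic and geometric means gives
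\begin{equation}\label{amgm}
U^{\va}\le\frac1G+\sum_{j=0}^{J+1}\frac{c_j}G\,U^{\va+\vv_j}.
\end{equation}

Let $\mathcal P_i$ be the set of primes $p\equiv3\pmod4$ with $\eta s_i<\log p\le\eta s_i+1/K$. These sets are disjoint, and their elements satisfy $p\le k$ and $\log p\asymp\la/K$. By Lemma \ref{std}$(i)$, the numbers $\kappa_i=\sum_{p\in\mathcal P_i}1/p$ satisfy $\kappa_i\asymp1/\la$. In particular $\kappa_i\ge\la^{-2}$.

We say that $d$ is of type $\vb$ if it is a product of distinct primes, of which $b_i$ lie in $\mathcal P_i$ for each $i$ and none lies elsewhere. Let $\omega_i$ be the number of primes of $\mathcal P_i$ dividing $m$, and put
\[
W_{\vb}=\prod_i\frac{\omega_i(\omega_i-1)\cdots(\omega_i-b_i+1)}{\kappa_i^{b_i}}
=\sum_{\substack{d\mid m\\ d\text{ of type }\vb}}\ \prod_i\frac{b_i!}{\kappa_i^{b_i}} .
\]
We define the $\phi_d$ by inserting the last expression in
\begin{equation}\label{Phi}
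\Phi(m)=W_{\va}-\Big(1+\frac1{4G}\Big)\sum_{j=0}^{J+1}\frac{c_j}G\,W_{\va+\vv_j}
-\frac1{4G(J+2)}\sum_iW_{(K-1)\ve_i}.
\end{equation}
Every type $\vb$ in \eqref{Phi} has $s(\vb)\le s(\va)+1$ and at most $K+1$ prime factors. Hence $\phi_d\ne0$ implies $\log d\le\log Z+\eta+2\le\log Z+5$. An integer of type $\va$ exceeds $Z$, and $\Phi(m)\le0$ unless such an integer divides $m$.

Next we prove \eqref{means}. Draw $b_i$ primes from each $\mathcal P_i$ independently, giving $p$ the probability $1/(p\kappa_i)$. The sum of $d^{-1}\prod_i b_i!\kappa_i^{-b_i}$ over all $d$ of type $\vb$ is the probability that these primes are distinct. It is therefore at most $1$ and at least $1-O(\la^{-2})$. The coefficients of the $W_{\vb}$ in \eqref{Phi} have sum
\[
1-\Big(1+\frac1{4G}\Big)\Big(1-\frac1G\Big)-\frac1{4G}\ge\frac1{2G}\ge\frac1{8\la},
\]
and so their absolute values have sum at most $2$. This gives \eqref{means}.

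It remains to bound $\Phi(m)$. Put $U_i=\omega_i/\kappa_i$ and $R=16K^2G$, and note that $W_{\va}\le U^{\va}$. Suppose first that $\omega_i\ge R$ for all $i$. Then
\[
W_{\va+\vv_j}\ge \Big(1-\frac{(K+1)^2}{R}\Big)U^{\va+\vv_j}\ge\Big(1-\frac1{8G}\Big)U^{\va+\vv_j},
\]
and \eqref{amgm} shows that $\Phi(m)\le1/G$.

Suppose now that some $\omega_i<R$, and let $V=\max_i U_i$. All entries of $\va$ are at least $2$, so $W_{\va}\le(R\la^2)^2V^{K-2}$. Put
\[
V_0=4G(J+2)2^K(R\la^2)^2=\la^{O(1)} .
\]
If $V\ge V_0$, then an index $i$ with $U_i=V$ has $\omega_i\ge2K$, whence $W_{(K-1)\ve_i}\ge(V/2)^{K-1}$. The last term of \eqref{Phi} then outweighs $W_{\va}$, and $\Phi(m)\le0$. If $V<V_0$, then $\Phi(m)\le V_0^K=\exp(O(\mu^2))$.
\end{proof}

The rest of this section concerns the small factors. Let $Y=\la^{30}$, let $\cQ$ be the set of primes in $(Y,2Y]$, and let $\nu=|\cQ|$. Thus $\nu\sim Y/(30\mu)$. Let $\Pi$ be the product of the first $\lceil2\log Y/\log2\rceil$ primes. Then
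\begin{equation}\label{Pi}
\log\Pi\ll\mu\log\mu ,
\end{equation}
no prime of $\cQ$ divides $\Pi$, and $\Pi$ has at least $Y^2$ divisors. We may therefore fix $B$ with $1\le B\le\Pi$ such that the set $\cB$ of divisors of $\Pi$ in $(B,2B]$ has at least $Y$ elements.

We write $\mathbb E$ for the average over $b\in\cB$ and $q\in\cQ$. An integer $w$ is called \emph{biased} if
\begin{equation}\label{bias}
\Big|\mathbb E\,\ee\Big(\frac{hw}{bq}\Big)\Big|\ge\la^{-3}
\end{equation}
for some integer $h$ with $1\le h\le\la^3$. For real $y$ we have $\{y/(bq)\}=\{\lfloor y\rfloor/(bq)\}+\{y\}/(bq)$. Hence Lemma \ref{std}$(ii)$ gives
\begin{equation}\label{unbiased}
\Big|\mathbb E\,\psi\Big(\frac y{bq}\Big)\Big|\le\la^{-2}\qquad\text{if $\lfloor y\rfloor$ is not biased.}
\end{equation}

\begin{lemma}\label{pattern}
In any list of at least $\Pi\la^{14}$ biased integers, two terms are congruent modulo at least $2\nu\la^{-14}$ primes of $\cQ$.
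\end{lemma}

\begin{proof}
At least $\la^{11}$ terms satisfy \eqref{bias} with the same $h$ and have the same residue $w_0$ modulo $\Pi$. We keep only these and write them as $w=w_0+\Pi w_1$. For $q\in\cQ$, the function
\[
f_q(z)=\frac1{|\cB|}\sum_{b\in\cB}\ee\Big(\frac{hw_0}{bq}\Big)\,\ee\Big(\frac{hz\,(\Pi/b)}{q}\Big)
\]
depends only on the integer $z$ modulo $q$. Since $q\nmid h\Pi$, orthogonality gives
\[
\sum_{z\bmod q}|f_q(z)|^2\le\frac q{|\cB|^2}\,\#\{(b,b')\in\cB^2: q\mid b-b'\}.
\]
A non-zero difference $b-b'$ has at most $\log\Pi$ prime factors in $\cQ$. Therefore
\[
\sum_{q\in\cQ}\ \sum_{z\bmod q}|f_q(z)|^2\le2Y\Big(\frac\nu{|\cB|}+\log\Pi\Big)\le\la\nu .
\]
So the set $\mathcal L$ of pairs $(q,\,z\bmod q)$ with $|f_q(z)|\ge\frac12\la^{-3}$ has at most $4\la^7\nu$ elements.

For each term $w$, the average of $|f_q(w_1)|$ over $q$ is at least $\la^{-3}$, by \eqref{bias}. As $|f_q|\le1$, at least $\frac12\nu\la^{-3}$ of the pairs $(q,\,w_1\bmod q)$ belong to $\mathcal L$. By Lemma \ref{meet}, two terms have at least $\nu/(32\la^{13})\ge2\nu\la^{-14}$ such pairs in common. They are congruent modulo the corresponding primes $q$.
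\end{proof}

\begin{coro}\label{few}
Let $N>k^2$ be an integer. Call a prime $p\equiv1\pmod4$ bad for $N$ if $\lfloor N/(pd)\rfloor$ is biased for some positive integer $d\le k/p$ all of whose prime factors are $\equiv3\pmod4$. Then at most $\Pi\la^{15}\log N$ primes are bad for $N$.
\end{coro}

\begin{proof}
Let $\mathcal F$ be the set of pairs of coprime integers $(u,v)$, with $|u|\le k^2$ and $1\le v\le k$, such that $vN-u$ is divisible by at least $\nu\la^{-14}$ primes of $\cQ$. For two distinct pairs, a prime dividing both $vN-u$ and $v'N-u'$ divides $uv'-u'v$. Since $0<|uv'-u'v|\le2k^3$, at most $\la$ primes of $\cQ$ do so. But $\frac12\nu\la^{-28}>\la$, so Lemma \ref{meet} gives $|\mathcal F|<2\la^{14}$.

We have $1\le vN-u\le N^2$ for $(u,v)\in\mathcal F$. Hence at most $6\la^{14}\log N$ primes divide one of these numbers. It is enough to show that fewer than $\Pi\la^{14}$ bad primes divide none of them.

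Suppose the contrary, and choose for each such prime one number $t=pd$ with $\lfloor N/t\rfloor$ biased. These numbers are distinct, because each $p$ divides its own $t$ and no other. By Lemma \ref{pattern} there are two of them, $t=pd<t'$, such that
\[
N=tw+r=t'w'+r',\qquad 0\le r<t,\quad 0\le r'<t',
\]
where at least $2\nu\la^{-14}$ primes of $\cQ$ divide $w-w'$. Write $t'-t=gv$ and $t'r-tr'=gu$ with $g\ge1$ and $\gcd(u,v)=1$. Then
\[
g(vN-u)=tt'(w-w').
\]
At most $\la$ primes of $\cQ$ divide $g$, so $(u,v)\in\mathcal F$. Also $p\nmid g$, since $p\mid t$ and $p\nmid t'$. Thus $p\mid vN-u$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Let $\mathcal A$ be the set of integers counted in Theorem \ref{T3}. Put
\[
X=\Pi\la^{17}\log n,\qquad Z=\frac k{XBY}.
\]
By \eqref{Pi} and $\log n\le k^{4/5}$, we have $k^{1/6}\le Z\le k$. Let $\phi_d$ and $\Phi$ be given by Lemma \ref{sieve}.

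There are at least $X/(3\la)$ primes $p\equiv1\pmod4$ in $(X,2X]$. By Corollary \ref{few}, at most $2X/\la^2$ of them are bad for $n$ or for $n-k$. Let $\mathcal G$ be the set of the others, so that $|\mathcal G|\ge X/(4\la)$.

Fix $p\in\mathcal G$. For $b\in\cB$ and $q\in\cQ$, let
\begin{align*}
S(b,q)&=\sum_{j:\ n-k<pbqj\le n}\Phi(j)\\
&=\frac k{pbq}\sum_d\frac{\phi_d}d-\sum_d\phi_d\Big(\psi\Big(\frac n{pdbq}\Big)-\psi\Big(\frac{n-k}{pdbq}\Big)\Big).
\end{align*}
If $\phi_d\ne0$, then $pd\le2e^5XZ\le k$. Hence neither $\lfloor n/(pd)\rfloor$ nor $\lfloor(n-k)/(pd)\rfloor$ is biased. Further $k/(pbq)\ge Z/8$ and $\sum|\phi_d|\le2e^5Z$. We obtain from \eqref{means} and \eqref{unbiased} that
\[
\mathbb E\,S(b,q)\ge\frac Z{72\la}-\frac{4e^5Z}{\la^2}\ge\frac Z{100\la}.
\]

Choose $b$ and $q$ with $S(b,q)\ge Z/(100\la)$. By Lemma \ref{sieve}, at least $Z\exp(-O(\mu^2))$ of the integers $j$ in this sum have a divisor $d>Z$ with $P(d)\le k$. For these $j$ we have $pbqd>XBYZ=k$, so $pbqj\in\mathcal A$. Thus every $p\in\mathcal G$ divides at least $F$ elements of $\mathcal A$, where
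\[
F=\frac kX\exp(-O(\mu^2))\ge2 .
\]

The difference of two distinct elements of $\mathcal A$ has at most $\la$ prime factors in $\mathcal G$. Counting pairs, we get $\frac12|\mathcal G|F^2\le\la|\mathcal A|^2$. Therefore
\[
|\mathcal A|\ge\frac k{\sqrt X}\exp(-O(\mu^2))\ge\frac k{\sqrt{\log n}}\exp(-O(\mu^2)),
\]
as required. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We begin with two lemmas on intervals which contain almost no integers of the kind counted in Theorem \ref{T3}. In both, $y$ and $t$ are real and $t$ is sufficiently large. We denote by $E(y,t)$ the set of integers in $(y,y+t]$ having a divisor $d\ge t$ with $P(d)\le t$.

\begin{lemma}\label{clean}
If $E(y,t)$ is empty, then some integer $z$ with $|z-y|<5t$ is divisible by every positive integer $c\le t^{1/3}$.
\end{lemma}

\begin{proof}
Since $\log3/\log2$ is irrational, there is an integer $g$ with the following property. For any $\xi>0$, any $g$ consecutive integers include a $j$ such that $\xi\le2^i3^j\le\frac{25}{21}\xi$ for some integer $i$. Put $A=20\cdot3^g$, and let $L$ be the least common multiple of the integers in $[A,\frac{21}{20}A]$.

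Fix $c\le t^{1/3}$ and consider the numbers
\begin{equation}\label{window}
M=Lc\,2^i3^j\qquad\text{with}\qquad \tfrac{21}{20}At\le M\le\tfrac54At .
\end{equation}
Suppose that $i,j\ge0$. For each integer $a\in[A,\frac{21}{20}A]$, the integer $d=M/a$ lies in $[t,\frac54t]$ and has $P(d)\le t$. So it has no multiple in $(y,y+t]$, which means that
\[
\Big\{\frac{ay}M\Big\}<1-\frac td\le\frac15 .
\]
The differences between successive fractional parts on the left lie in $(-\frac15,\frac15)$ and are congruent to $y/M$ modulo $1$. Hence they have a common value $\theta$, and on adding them we get $\frac A{20}|\theta|<\frac15$. Thus $M$ has a multiple $z_M$ with $|z_M-y|=M|\theta|<5t$.

Arrange all pairs $(i,j)\in\mathbb Z^2$ satisfying \eqref{window} in increasing order of $j$. From one pair to the next, $j$ increases by at most $g$ and $i$ decreases by a bounded amount. So the pairs with $i,j\ge0$ form an unbroken run. Its first pair has $j=O(1)$ and $2^i\gg t/c$, and its last pair has $i=O(1)$ and $3^j\gg t/c$.

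Neighbours $M,M'$ in this run have $\gcd(M,M')\ge At/3^g=20t$, so $z_M=z_{M'}$. The common value $z(c)$ is divisible by $c$, by a power of $2$ which is $\gg t^{2/3}$, and by a power of $3$ which is $\gg t^{2/3}$. Therefore $z(c)$ and $z(1)$ have a common divisor $\gg t^{4/3}$. They differ by less than $10t$, so $z(c)=z(1)$.
\end{proof}

\begin{lemma}\label{rigid}
If $|E(y,t)|\le t^{1/10}$, then some integer $z$ with $|z-y|<5t$ is divisible by every prime up to $t^{1/6}$.
\end{lemma}

\begin{proof}
Write $E=E(y,t)$. There are at most $t^{1/5}$ non-zero differences of elements of $E$, each with at most three prime factors exceeding $t^{1/4}$. So some prime $\ell\in(t^{1/4},2t^{1/4}]$ divides at most one element of $E$. If there is such an element and it is divisible by every prime up to $t^{1/6}$, we take it for $z$.

Otherwise there is an integer $b$ dividing no element of $E$, where $b=\ell$ or $b=\ell\ell'$ with a prime $\ell'\le t^{1/6}$. Then $b\le t^{1/2}$ and $E(y/b,t/b)$ is empty. We apply Lemma \ref{clean} to this interval and multiply the resulting integer by $b$.
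\end{proof}

Let $C=2C_0+1$, where $C_0>0$ is as in Theorem \ref{T3}. For the rest of the paper we assume \eqref{range}, which implies $n\ge k^3$, and we suppose that
\begin{equation}\label{counter}
p(n,k)>\frac nk .
\end{equation}
We must show that we are in the exceptional case of Theorem \ref{T1} and that the bound of Theorem \ref{T2} holds. Let
\[
I=\{n-k+1,\dots,n\},\qquad D=\{m\in I: P(m)\le k\}.
\]
The following facts are classical. Part $(i)$ is the argument of Sylvester and Erd\H{o}s \cite{Erd}, and part $(iii)$ comes from \cite[Lemma 2]{ELS93}.

\begin{lemma}\label{basic}
$(i)$ Each prime $p\le k$ has exactly $\lfloor k/p\rfloor$ multiples in $I$, and $|D|\le2k\la/\log n$.

$(ii)$ If $m\in I\setminus D$ has a divisor $d$ with $P(d)\le k$, then $p(n,k)\le n/d$. In particular $d<k$.

$(iii)$ If $n-j\in D$, then $n-j\le k^{1+\min(j,\,k-1-j)}$.
\end{lemma}

\begin{proof}
By \eqref{counter}, no prime $p\le k$ divides $\binom nk$. So $p$ occurs to the same power in $\prod_{m\in I}m$ as in $k!$. Each $p^i$ has at least $\lfloor k/p^i\rfloor$ multiples in $I$, and hence exactly that many. Also the product of the elements of $D$ divides $k!$, and each of them exceeds $\sqrt n$. This proves $(i)$.

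In $(ii)$, the integer $m/d$ has a prime factor exceeding $k$, and this prime divides $\binom nk$.

In $(iii)$, the integer $n-j$ is coprime to $\binom nk$. The identity
\[
k\binom{k-1}j\binom nk=(n-j)\binom nj\binom{n-j-1}{k-1-j}
\]
shows that it divides $k\binom{k-1}j$.
\end{proof}

\section*{4(a). The size of $n$}

Suppose that $\log n\le k^{4/5}$. By Lemma \ref{basic}$(ii)$, the integers counted in Theorem \ref{T3} lie in $D$. Comparing Theorem \ref{T3} with Lemma \ref{basic}$(i)$, we get $\sqrt{\log n}\le2\la\exp(C_0\mu^2)$, contrary to \eqref{range}. Hence $\log n>k^{4/5}$, and so $|D|\le k^{1/4}$.

Call a positive integer $q\le k\la^{-12}$ \emph{regular} if it divides at most $(k/q)^{1/10}$ elements of $D$. If $j\in E((n-k)/q,\,k/q)$, then $qj\in D$ by Lemma \ref{basic}$(ii)$. So Lemma \ref{rigid} applies to this interval when $q$ is regular. Multiplying by $q$, we obtain an integer which is divisible by $q$ and by every prime up to $\la^2$, and which differs from $n-k$ by less than $5k$. The product of the primes up to $\la^2$ exceeds $10k$, so this integer does not depend on $q$. Thus there is an integer $x$ with
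\begin{equation}\label{x}
|x-(n-k)|<5k\qquad\text{and}\qquad q\mid x\ \text{ for every regular }q .
\end{equation}

Of the primes in $(\frac12k\la^{-12},k\la^{-12}]$, at most $|D|^2\le k^{1/2}$ divide two elements of $D$. The others are regular, so they divide $x$. Since $0<x<2n$, the prime number theorem gives
\begin{equation}\label{large}
\log n\ge\frac k{3\la^{12}}>\frac k{\la^{13}} .
\end{equation}
This is the first condition in the exceptional case of Theorem \ref{T1}.

Now Lemma \ref{basic}$(i)$ gives $|D|\le6\la^{13}\le\la^{14}$. Put $T=\la^{140}$. Then every $q\le k/T$ is regular, and we conclude from \eqref{x} that
\begin{equation}\label{div}
d\mid x\quad\text{whenever all prime power divisors of $d$ are at most }k/T .
\end{equation}

\section*{4(b). The position of $x$}

We show first that $x\notin I$. Otherwise $I=\{x-a,\dots,x+b\}$ with $a,b\ge0$ and $a+b=k-1$. For each prime $p\le k/T$, it follows from \eqref{div} and Lemma \ref{basic}$(i)$ that $\lfloor a/p\rfloor+\lfloor b/p\rfloor+1=\lfloor k/p\rfloor$. Equivalently,
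\begin{equation}\label{frac}
\Big\{\frac ap\Big\}+\Big\{\frac bp\Big\}=1-\frac1p+\Big\{\frac kp\Big\}.
\end{equation}

Put $\rho=k/(2T)$ and $f(\xi)=\int_1^2\{\xi/\tau\}\,d\tau$. For $0\le y\le k$, the function $\tau\mapsto\{y/\tau\}$ has total variation $O(T)$ on $[\rho,2\rho]$. By Lemma \ref{std}$(i)$ and partial summation,
\[
\frac1\rho\sum_{\rho<p\le2\rho}\Big\{\frac yp\Big\}\log p=f\Big(\frac y\rho\Big)+o(1)
\]
uniformly in $y$ as $k\to\infty$. So \eqref{frac} gives
\[
f(a/\rho)+f(b/\rho)=1+f(k/\rho)+o(1).
\]
The function $f$ is continuous and less than $1$ on $[0,\infty)$, and it tends to $\frac12$ at infinity. Hence $\sup f<1$. Both $k/\rho$ and $\max(a,b)/\rho$ tend to infinity, so the last display forces $f(\min(a,b)/\rho)=1+o(1)$. This is a contradiction.

Thus $x\notin I$. By \eqref{x}, the numbers $|m-x|$ with $m\in I$ are
\[
u+1,\ u+2,\ \dots,\ u+k
\]
for some integer $u$ with $0\le u<5k$. Let $s$ be a product of two distinct primes in $(6T,12T]$, so that $s\le\la^{281}$. The elements of $I$ with $|m-x|>u+k-s$ are the $s$ elements at one end of $I$. By Lemma \ref{basic}$(iii)$ and \eqref{large},
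\begin{equation}\label{end}
m\notin D\qquad\text{if}\quad m\in I\ \text{ and }\ |m-x|>u+k-s .
\end{equation}

Let $d$ be the multiple of $s$ in $(u+k-s,u+k]$. A prime power dividing $d$ is coprime to one of the two prime factors of $s$, so it is at most $d/(6T)\le k/T$. By \eqref{div} we have $d\mid x$. Hence $d$ divides the element $m\in I$ with $|m-x|=d$. From \eqref{end} and Lemma \ref{basic}$(ii)$ we obtain $d<k$ and
\[
p(n,k)\le\frac nd\le\frac n{k-s}\le\frac n{k-\la^{281}} .
\]
This proves Theorem \ref{T2}.

Since $d<k$, we also have $u<s$. So there is $m\in I$ with $|m-x|=k$, and $m\notin D$ by \eqref{end}. If all prime power divisors of $k$ were at most $k/T$, then \eqref{div} would give $k\mid m$, contrary to Lemma \ref{basic}$(ii)$. Therefore $k$ has a prime power divisor exceeding $k\la^{-140}$. Together with \eqref{large}, this completes the proof of Theorem \ref{T1}. \qed

\end{document}
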